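\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\eps{\varepsilon}
\newcommand\Tr{\operatorname{Tr}}
\renewcommand\Re{\operatorname{Re}}
\newcommand\Hh{{\cal H}}
\newcommand\Bb{{\cal B}}
\newcommand\Kk{{\cal K}}
\newcommand\Mm{{\cal M}}
\newcommand\Nn{{\cal N}}
\newcommand\Rr{{\cal R}}
\newcommand\Ss{{\cal S}}
\newcommand\Cc{{\cal C}}
\newcommand\id{{\mathbb I}}
\newcommand{\K}{K^\alpha}
\newcommand{\KK}{K^{\alpha *}}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\title{The Optimal Constant in the\\ Stronger Subadditivity of Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lieb and Seiringer showed that a measurement $P^\alpha$ on the first of three quantum systems gives an average conditional entropy $\bar S$ that lies between the two sides of strong subadditivity. We strengthen their lower bound to
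$(1-\kappa)(S_{123}-S_{12})+\kappa(S_{23}-S_2)\le \bar S$, where
$\kappa=\inf_\gamma\sum_\alpha 1/\Tr[\gamma (P^\alpha)^{-1}]$ and $\gamma$ runs over density matrices. This constant is the best possible one for every measurement, also in infinite dimensions and for continuous outcomes. The proof rests on an operator inequality that is necessary and sufficient for one channel to retain more information than another in the presence of arbitrary quantum side information. As an application we compute the contraction coefficient of the conditional mutual information for every finite dimensional channel.
\end{abstract}

\section{Introduction}

Let $\rho_{123}$ be a density matrix on a product $\Hh_1\otimes\Hh_2\otimes\Hh_3$ of separable Hilbert spaces, and let $S[\rho]=-\Tr\rho\ln\rho$. In terms of the conditional entropies
\[
S_{3|2}=S[\rho_{23}]-S[\rho_2],\qquad S_{3|12}=S[\rho_{123}]-S[\rho_{12}],
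\]
the strong subadditivity theorem of Lieb and Ruskai \cite{LR} says that the conditional mutual information $I_{1:3|2}=S_{3|2}-S_{3|12}$ is nonnegative.

Lieb and Seiringer \cite{LS} refined this as follows. Let $\K$ be bounded, weakly measurable operators on $\Hh_{12}$, indexed by a measure space $(\Omega,\mu)$, with $\int d\mu(\alpha)\,\KK\K=\id$. Define weights $n^\alpha$ and density matrices $\rho^\alpha_{23}$ by $n^\alpha\rho_{23}^\alpha=\Tr_1\K\rho_{123}\KK$, and put
\[
\bar S=\int_\Omega d\mu(\alpha)\,n^\alpha\big(S[\rho^\alpha_{23}]-S[\rho_2^\alpha]\big).
\]
Their theorem is that $S_{3|12}\le\bar S$. If the $\K$ act on $\Hh_1$ alone, then
\begin{equation}\label{LS}
S_{3|12}\le \bar S\le S_{3|2},
\end{equation}
and this is the case in which the theorem is stronger than strong subadditivity. The question we answer is how far $\bar S$ must stay from the lower end of this interval. That is, given the $\K$, we look for the largest $\kappa$ such that, for all states,
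\begin{equation}\label{main}
S_{3|12}+\kappa\, I_{1:3|2}\le \bar S .
\end{equation}

The inequality $S_{3|12}\le \bar S$ is a case of the monotonicity of relative entropy \cite{LS,Rus}. It therefore admits remainder terms that measure how well the state can be recovered \cite{FR,JRSWW}. Those terms do not give a multiple of $I_{1:3|2}$. Inequalities of the type (\ref{main}) were studied by Chen, Kato and Brand\~ao \cite{CKB}, and recently by Hirche, George, Nuradha and Wilde \cite{HGNW}, who call the best value of $1-\kappa$ the conditional contraction coefficient. The general estimate in these papers is the Doeblin bound, which for a measurement allows $\kappa=\int d\mu(\alpha)\inf\operatorname{spec}(\KK\K)$. The difficulty in finding the best value is that $\Hh_2$ and $\Hh_3$ are quantum systems of unbounded dimension.

We write $D(\rho\|\sigma)$ for the relative entropy and $I_{2:3}=D(\rho_{23}\|\rho_2\otimes\rho_3)$ for the mutual information. When $S[\rho_3]<\infty$, a conditional entropy is understood as $S_{3|2}=S[\rho_3]-I_{2:3}$. This is always finite, and it agrees with the difference above if $S[\rho_2]<\infty$. For a positive operator $P$ we set $\Tr\gamma P^{-1}=\lim_{\eps\downarrow0}\Tr\gamma(P+\eps)^{-1}\in(0,\infty]$.

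\begin{thm}[Optimal Stronger Subadditivity]\label{T1}
Suppose that the $\K$ act on $\Hh_1$ alone. Let $P^\alpha=\KK\K$ and
\begin{equation}\label{kappa}
\kappa=\inf_\gamma\int_\Omega\frac{d\mu(\alpha)}{\Tr\,\gamma\,(P^\alpha)^{-1}}\ ,
\end{equation}
where $\gamma$ runs over the density matrices on $\Hh_1$. Then, for all $\Hh_2$, $\Hh_3$ and all $\rho_{123}$ with $S[\rho_3]<\infty$,
\begin{equation}\label{teq}
(1-\kappa)\,S_{3|12}+\kappa\, S_{3|2}\le
\int_\Omega d\mu(\alpha)\,n^\alpha\big(S[\rho^\alpha_{23}]-S[\rho_2^\alpha]\big).
\end{equation}
The constant is optimal for every family $\K$. With any $\kappa'\in(\kappa,1]$ in its place, (\ref{teq}) fails for some state with $\dim\Hh_2<\infty$ and $\Hh_3=\C^2$.
\end{thm}

\noindent{\bf Remarks.}
\begin{enumerate}
\item In \cite{LS} it is assumed that $S[\rho_{123}]<\infty$. Their inequality is then trivial unless $S[\rho_{12}]<\infty$, and in that case $S[\rho_3]<\infty$. So nothing is lost by our hypothesis.

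\item The harmonic mean $1/\Tr\gamma P^{-1}$ lies between $\inf\operatorname{spec}P$ and $\Tr\gamma P$. Hence $\kappa$ lies between the Doeblin bound and $1$. Section~\ref{examples} gives examples in which it is strictly larger than the Doeblin bound.

\item If $\dim\Hh_1<\infty$, then $\kappa>0$ exactly when $P^\alpha$ is invertible on a set of positive measure. To see the necessity, take $\gamma$ proportional to $\id$.

\item The proof gives a second formula,
\begin{equation}\label{primal}
\frac1\kappa=\inf_q\,\sup_\gamma\int_\Omega d\mu(\alpha)\,q(\alpha)^2\,\Tr\gamma(P^\alpha)^{-1},
\end{equation}
where $q$ runs over probability densities on $\Omega$ and $0\cdot\infty=0$.

\item For matrices and finite sums, the second inequality in (\ref{LS}) admits no improvement of this kind (Corollary~\ref{C3}).
\end{enumerate}

\subsection{Operators on both factors, and general channels}

A \emph{channel} with input $\Hh$ will be a normal, unital, completely positive map $\Phi:\Mm\to\Bb(\Hh)$, where $\Mm$ is the von Neumann algebra of observables at the output. A \emph{spectator} is an additional tensor factor $\Rr$, and we write $\Phi$ also for $\Phi\otimes{\rm id}_{\Bb(\Rr)}$. Let $D_\Phi(\rho\|\sigma)$ be the relative entropy of the outputs $Z\mapsto\Tr\rho\,\Phi(Z)$ and $Z\mapsto\Tr\sigma\Phi(Z)$. For a density matrix $\rho$ on $\Hh\otimes\Rr\otimes\Hh_3$ let
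\[
I_\Phi[\rho]=D_\Phi\big(\rho\,\|\,(\Tr_3\rho)\otimes\rho_3\big).
\]
This is the information about system 3 that is held by the output together with $\Rr$.

The operators $\K$ on $\Hh_{12}$ define the channel
\begin{equation}\label{instr}
\Psi(Y)=\int_\Omega d\mu(\alpha)\,\KK(\id_1\otimes Y^\alpha)\K,\qquad Y\in L^\infty(\Omega;\Bb(\Hh_2)),
\end{equation}
and $I_\Psi=S[\rho_3]-\bar S$ (see Appendix~\ref{app}). Thus (\ref{main}) is the inequality
\begin{equation}\label{adm}
I_\Psi\le(1-\kappa)\,I_{12:3}+\kappa\,I_{2:3}.
\end{equation}
For any channel $\Psi$ with input $\Hh_{12}$, we call $\kappa\in[0,1]$ \emph{admissible} if (\ref{adm}) holds for all states with $S[\rho_3]<\infty$, where system 2 may be enlarged by an arbitrary spectator. The admissible numbers form an interval $[0,\kappa(\Psi)]$. Theorem~\ref{T1} is the computation of $\kappa(\Psi)$ when all of system 2 is a spectator. The next theorem treats the general setting of \cite{LS}.

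\begin{thm}[Operators on Both Factors]\label{T2}
{\rm (a)} Let $\Psi:\Nn\to\Bb(\Hh_{12})$ be a channel, for example (\ref{instr}). A number $\kappa\in(0,1)$ is admissible if and only if, for every $n$ and every self-adjoint $Y\in\Nn\otimes M_n$, there is a bounded self-adjoint $Z$ on $\Hh_2\otimes\C^n$ with
\begin{equation}\label{KS}
\Psi(Y^2)-\Psi(Y)^2\ge\frac{\kappa}{1-\kappa}\,\big(\Psi(Y)-\id_1\otimes Z\big)^2 .
\end{equation}

{\rm (b)} Let $\Psi$ be given by (\ref{instr}), with $\Hh_{12}$ finite dimensional and the integral a finite sum. Let $\Omega_0$ be the set of those $\alpha$ for which $\K=k^\alpha\otimes L^\alpha$ with $k^\alpha$ invertible and $L^\alpha\ne0$. Define
\begin{equation}\label{kappa0}
\frac1{\kappa_0}=\inf\Big\|\sum_{\alpha\in\Omega_0}q_\alpha^2\,(k^{\alpha*}k^\alpha)^{-1}\otimes L^{\alpha*}L^\alpha\Big\|,
\end{equation}
the infimum being over real $q_\alpha$ with $\sum_{\Omega_0}q_\alpha L^{\alpha*}L^\alpha=\id_2$. If there are no such $q_\alpha$, put $\kappa_0=0$. Then
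\[
\kappa_0\le\kappa(\Psi)\le(\dim\Hh_1)\,\kappa_0 .
\]
In particular, $\kappa(\Psi)>0$ if and only if $\id_2$ is in the span of the $L^{\alpha*}L^\alpha$, $\alpha\in\Omega_0$.
\end{thm}

Both theorems come from the following one.

\begin{thm}[Comparison of Channels]\label{T3}
Let $\Phi:\Mm\to\Bb(\Hh)$ and $\Psi:\Nn\to\Bb(\Hh)$ be channels. Assume that $\Mm$ is finite dimensional, or that for some $C$
\begin{equation}\label{coer}
\|Z\|^2\le C\,\|\Phi(Z^*Z)\|\qquad\text{for all }Z\in\Mm .
\end{equation}
Then the following are equivalent.
\begin{enumerate}
\item[\rm(i)] $I_\Psi[\rho]\le I_\Phi[\rho]$ for all $\Rr$, $\Hh_3$ and $\rho$.
\item[\rm(ii)] The same holds whenever $\dim\Rr<\infty$, $\Hh_3=\C^2$, and $\rho$ is block diagonal with respect to the standard basis of $\C^2$.
\item[\rm(iii)] $D_\Psi(\rho\|\sigma)\le D_\Phi(\rho\|\sigma)$ for every $n$ and all density matrices $\rho,\sigma$ on $\Hh\otimes\C^n$.
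\item[\rm(iv)] For every $n$ and every self-adjoint $Y\in\Nn\otimes M_n$ there is a self-adjoint $Z\in\Mm\otimes M_n$ with
\[
\Phi(Z)=\Psi(Y),\qquad\Phi(Z^2)\le\Psi(Y^2).
\]
\end{enumerate}
\end{thm}

\noindent{\bf Remarks.}
\begin{enumerate}
\item For $\Phi={\rm id}$, condition (iv) is the Kadison--Schwarz inequality and (i) is the theorem of \cite{LS}.

\item Conditions (i)--(iii) define the \emph{completely less noisy} order. In finite dimensions their equivalence is known \cite{HRF,HGNW}. Zhu and Wang \cite{ZW} discovered that (iii) holds if the $Z$ in (iv) is given by one fixed linear map applied to the entries of $Y$. Hirche \cite{Hir} placed their condition in a hierarchy of orders that includes comparisons of $\chi^2$-divergences. The sufficiency of (iv) is the idea of these papers, and the lower bounds on $\kappa(\Psi)$ below use linear maps of their kind.

\item The new part of Theorem~\ref{T3} is the \emph{necessity} of (iv), which yields all our optimality statements. A classical counterpart is the $\chi^2$ characterization of the less noisy order by Makur and Polyanskiy \cite{MP}. We do not assert that $Z$ can always be chosen linear in $Y$.

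\item When the $\K$ act on both factors, the optimal constant is characterized exactly by (\ref{KS}), but we have no closed formula for it. We have not decided whether it always equals $\kappa_0$.
\end{enumerate}

\section{Proof of Theorems \ref{T1}, \ref{T2} and \ref{T3}}

For trace class operators $\sigma\ge0$, $\tau\ge0$ and $\beta$ on $\Hh\otimes\Rr$, define
\begin{equation}\label{Q}
Q_\Phi(\sigma,\tau;\beta)=\sup_{Z}\Big\{2\Re\Tr\beta^*\Phi(Z)-\Tr\sigma\Phi(ZZ^*)-\Tr\tau\Phi(Z^*Z)\Big\},
\end{equation}
where $Z$ runs over $\Mm\otimes\Bb(\Rr)$. This quantity is decreasing in $\sigma$ and in $\tau$, and
$Q_\Phi(t\sigma,t\tau;u\beta)=t^{-1}|u|^2Q_\Phi(\sigma,\tau;\beta)$ for $t>0$ and $u\neq0$. We use Kosaki's variational formula \cite{Kos}, \cite[Ch.~5]{OP}, in the following form. If $\Tr\rho=1$ and $\sigma\geq0$, then
\begin{equation}\label{kos}
D_\Phi(\rho\|\sigma)=\int_0^\infty\Big[Q_\Phi(\sigma,s\rho;\rho)-\frac1{1+s}\Big]\,ds .
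\end{equation}
(For matrices and $\Phi={\rm id}$, the supremum in (\ref{Q}) is $\sum_{ij}|\beta_{ij}|^2/(\sigma_i+\tau_j)$ in eigenbases of $\sigma$ and $\tau$. Then (\ref{kos}) follows from $-\ln x=\int_0^\infty[(x+s)^{-1}-(1+s)^{-1}]\,ds$.)

An inequality between relative entropies controls only an integral over $s$. The main step is to show that a spectator can be used to localize this integral at a single value of $s$. The device is suggested by the theory of matrix convex functions \cite{Kraus}, where convexity in all dimensions forces a representing measure to be positive.

\begin{lem}[Localization]\label{L1}
Assume (iii) of Theorem~\ref{T3}. Then
\[
Q_\Psi(A,A;b)\le Q_\Phi(A,A;b)
\]
for every $n$ and all trace class operators $A\ge0$ and $b=b^*$ on $\Hh\otimes\C^n$.
\end{lem}

\begin{proof}
As $\eta\downarrow0$, $Q_\Phi(A+\eta|b|,A+\eta|b|;b)$ increases to $Q_\Phi(A,A;b)$, since two suprema can be interchanged. The same is true for $\Psi$. By homogeneity we may therefore assume that
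\[
\Tr A=1,\qquad -A\le b\le A .
\]
Put $g_\Phi(s)=Q_\Phi(A,sA;b)$. The Schwarz inequality for the two positive functionals given by $\frac12(A\pm b)$ shows that $|\Tr b\,\Phi(Z)|^2\le\Tr A\,\Phi(ZZ^*)$. Hence $0\le g_\Phi\le1$. Also $g_\Phi$ is continuous on $(0,\infty)$, because $g_\Phi(s)\ge g_\Phi(s')\ge(s/s')\,g_\Phi(s)$ for $s\le s'$.

Choose $d_1,\dots,d_m>0$ and $c_1,\dots,c_m\in\R$. We add a spectator $\C^{m+1}$ with basis $e_0,\dots,e_m$, and set
\[
\Delta={\rm diag}(1,d_1,\dots,d_m),\qquad v=m^{-1/2}\sum_{i\ge1}e_i,\qquad c=m^{1/2}\sum_{i\ge1}c_ie_i,
\]
\[
h(s)=\langle c,(\Delta+s)^{-1}v\rangle=\sum_{i\ge1}\frac{c_i}{d_i+s}.
\]
The test operators are
\[
\rho=A\otimes\kb vv,\qquad
\sigma_\eps=A\otimes\Delta+\eps\,b\otimes\big(\kb{e_0}c+\kb c{e_0}\big).
\]
Since $\pm b\le A$, there is a constant $C'$ such that
\begin{equation}\label{sand}
(1-C'\eps)\,\sigma_0\le\sigma_\eps\le(1+C'\eps)\,\sigma_0\qquad(\eps>0).
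\end{equation}
In particular $\sigma_\eps\ge0$ for small $\eps$.

Let $F(Z;\beta)$ denote the expression in braces in (\ref{Q}), with $\sigma=\sigma_\eps$ and $\tau=s\rho$. If $X$ acts on the spectator only, then $\Phi(XZ)=X\Phi(Z)$ and $\Phi(ZX)=\Phi(Z)X$. Expanding the squares gives
\[
F(X+Z;\rho)=F(X;\rho)+F(Z;\,\rho-\sigma_\eps X-sX\rho).
\]
We take $X=\id\otimes\kb uv$ with $u=(\Delta+s)^{-1}v$. Since $u\perp e_0$,
\[
F(X;\rho)=\langle v,(\Delta+s)^{-1}v\rangle,\qquad
\rho-\sigma_\eps X-sX\rho=-\eps\,h(s)\,b\otimes\kb{e_0}v .
\]
The supremum over $Z$ now yields the identity
\begin{equation}\label{ident}
Q_\Phi(\sigma_\eps,s\rho;\rho)=\langle v,(\Delta+s)^{-1}v\rangle+\eps^2h(s)^2\,Q_\Phi\big(\sigma_\eps,s\rho;\,b\otimes\kb{e_0}v\big).
\end{equation}

With $\sigma_0$ in place of $\sigma_\eps$, the last factor in (\ref{ident}) equals $g_\Phi(s)$. Indeed, the linear term in (\ref{Q}) depends only on $Z_0=\langle e_0|Z|v\rangle$, while
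\[
\Tr\sigma_0\Phi(ZZ^*)\ge\Tr A\,\Phi(Z_0Z_0^*),\qquad
\Tr\rho\,\Phi(Z^*Z)\ge\Tr A\,\Phi(Z_0^*Z_0),
\]
with equality for $Z=Z_0\otimes\kb{e_0}v$. By (\ref{sand}), the factor itself lies between $(1+C'\eps)^{-1}g_\Phi(s)$ and $(1-C'\eps)^{-1}g_\Phi(s)$. Inserting (\ref{ident}) in (\ref{kos}), we obtain
\begin{equation}\label{expand}
D_\Phi(\rho\|\sigma_\eps)=-\langle v,(\ln\Delta)v\rangle+\eps^2\int_0^\infty h(s)^2g_\Phi(s)\,ds+O(\eps^3).
\end{equation}

The same expansion holds for $\Psi$, with the same first term. Normalizing $\sigma_\eps$ adds the same constant to both relative entropies. Hence (iii) implies
\begin{equation}\label{hh}
\int_0^\infty h(s)^2\big(g_\Phi(s)-g_\Psi(s)\big)\,ds\ge0 .
\end{equation}
The functions $h$ obtained in this way are dense in the real space $L^2(0,\infty)$, because a function orthogonal to all of them has vanishing Stieltjes transform. Since $g_\Phi-g_\Psi$ is bounded, (\ref{hh}) holds for all real $h\in L^2$. By continuity, $g_\Psi(s)\le g_\Phi(s)$ for every $s>0$. The lemma is the case $s=1$.
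\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
It is clear that (i) implies (ii).

\smallskip
(ii)$\Rightarrow$(iii). Let $\omega=\lambda\rho\otimes\kb00+(1-\lambda)\sigma\otimes\kb11$ and $\sigma_\lambda=\lambda\rho+(1-\lambda)\sigma$. For either channel,
\[
I_\Phi[\omega]=\lambda D_\Phi(\rho\|\sigma_\lambda)+(1-\lambda)D_\Phi(\sigma\|\sigma_\lambda),
\]
and Donald's identity \cite[Ch.~5]{OP} states that $I_\Phi[\omega]+D_\Phi(\sigma_\lambda\|\sigma)=\lambda D_\Phi(\rho\|\sigma)$. Therefore
\[
D_\Psi(\rho\|\sigma_\lambda)\le\lambda^{-1}I_\Psi[\omega]\le\lambda^{-1}I_\Phi[\omega]\le D_\Phi(\rho\|\sigma).
\]
Let $\lambda\downarrow0$ and use the lower semicontinuity of relative entropy.

\smallskip
(iii)$\Rightarrow$(iv). If $\Mm$ is finite dimensional, we replace it by $p\Mm p$, where $p$ is the support projection of $\Phi$. This does not change $D_\Phi$, and it makes $\Phi$ faithful. So we may assume (\ref{coer}). Fix $n$ and consider the following set of pairs of bounded self-adjoint operators:
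\[
\Cc=\big\{(\Phi(Z),T):\ Z=Z^*\in\Mm\otimes M_n,\ T\ge\Phi(Z^2)\big\}.
\]
It is convex, because the square is operator convex.

It is also ultraweakly closed. By the Krein--\v Smulian theorem it suffices to consider a bounded convergent net $(\Phi(Z_i),T_i)$ in $\Cc$. By (\ref{coer}), applied to the matrix entries, the $Z_i$ are bounded. So a subnet converges ultraweakly to some $Z$. Along it, $\Phi(Z_i)\to\Phi(Z)$ and
\[
T_i\ge\Phi(Z_i^2)\ge\Phi(Z_iZ+ZZ_i-Z^2)\to\Phi(Z^2).
\]

Suppose that $(\Psi(Y),\Psi(Y^2))\notin\Cc$ for some self-adjoint $Y$. The Hahn--Banach theorem then gives self-adjoint trace class operators $A$ and $b$ with
\begin{equation}\label{sep}
2\Tr b\,\Psi(Y)-2\Tr A\,\Psi(Y^2)>\sup_{(X,T)\in\Cc}\big(2\Tr bX-2\Tr AT\big).
\end{equation}
The supremum is finite, which forces $A\ge0$. If $Z=Z_1+iZ_2$ with $Z_1,Z_2$ self-adjoint, then $ZZ^*+Z^*Z=2Z_1^2+2Z_2^2$. It follows that the right side of (\ref{sep}) equals $Q_\Phi(A,A;b)$. The left side is at most $Q_\Psi(A,A;b)$, and this contradicts Lemma~\ref{L1}.

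\smallskip
(iv)$\Rightarrow$(i). Given any $Y\in\Nn\otimes M_n$, apply (iv) to $\left(\begin{smallmatrix}0&Y\\Y^*&0\end{smallmatrix}\right)$. The upper right corner $Z$ of the resulting operator satisfies
\[
\Phi(Z)=\Psi(Y),\qquad\Phi(ZZ^*)\le\Psi(YY^*),\qquad\Phi(Z^*Z)\le\Psi(Y^*Y).
\]
Hence $Q_\Psi\le Q_\Phi$ for all arguments when the spectator is finite dimensional. For a separable spectator, take finite rank projections $p_j\uparrow\id$ on it. Then $p_jYp_j\to Y$ boundedly in the strong$^*$ topology, so the supremum defining $Q_\Psi$ may be restricted to such compressions. Thus $Q_\Psi\le Q_\Phi$ in this case too, and (\ref{kos}) gives $D_\Psi\le D_\Phi$. With the spectator $\Rr\otimes\Hh_3$ this yields (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}(a)]
On $\Mm=\Bb(\Hh_{12})\oplus\Bb(\Hh_2)$ define
\[
\Phi(Z'\oplus Z)=(1-\kappa)Z'+\kappa\,\id_1\otimes Z .
\]
This channel erases system 1 with probability $\kappa$. It satisfies (\ref{coer}), and $I_\Phi$ is the right side of (\ref{adm}). Admissibility follows from (i) and implies (ii), so it is equivalent to (iv).

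Given $Z$, the equation $\Phi(Z'\oplus Z)=\Psi(Y)$ determines $Z'$. Omitting $\id_1$, we then have $\Psi(Y)-Z=(1-\kappa)(Z'-Z)$ and
\[
\Phi(Z'^2\oplus Z^2)-\Psi(Y)^2=\kappa(1-\kappa)(Z'-Z)^2=\frac\kappa{1-\kappa}\big(\Psi(Y)-Z\big)^2 .
\]
Hence (iv) is (\ref{KS}).
\end{proof}

To solve (\ref{KS}) we write $\Psi(Y)=W^*YW$, where $\Nn$ is represented normally on a Hilbert space $\Kk$ and $W:\Hh_{12}\to\Kk$ is an isometry. Then
\begin{equation}\label{var}
\Psi(Y^2)-\Psi(Y)^2=W^*Y(\id-WW^*)YW .
\end{equation}

\begin{lem}\label{L2}
{\rm (a)} Let $U:\Hh_{12}\to\Kk$ be bounded, with $U^*W=\id$. Suppose that, for every self-adjoint $Y\in\Nn$, the operator $U^*YW$ is self-adjoint and acts trivially on $\Hh_1$. Then $\kappa(\Psi)\ge\|U\|^{-2}$.

{\rm (b)} If $\Hh_2=\C$, then $\kappa(\Psi)=\sup\|U\|^{-2}$. The supremum is over all bounded $U$ such that
\begin{equation}\label{Uom}
U^*YW=\omega(Y)\,\id\qquad\text{for all }Y\in\Nn
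\end{equation}
for some normal state $\omega$ on $\Nn$. It is taken to be zero if there is no such $U$.
\end{lem}

\begin{proof}
(a) For self-adjoint $Y\in\Nn\otimes M_n$ take $\id_1\otimes Z=U^*YW$. Since $(W-U)^*W=0$,
\[
\Psi(Y)-\id_1\otimes Z=(W-U)^*(\id-WW^*)YW .
\]
Moreover $(W-U)^*(W-U)=U^*U-\id$, so $\|W-U\|^2=\|U\|^2-1$. By (\ref{var}), inequality (\ref{KS}) holds for every $\kappa\in(0,1)$ with $\kappa\le\|U\|^{-2}$.

(b) Let $\kappa\in(0,1)$ be admissible. In view of (a), it suffices to find $U$ satisfying (\ref{Uom}) with $\|U\|^2\le1/\kappa$. Given $Y_1,\dots,Y_n\in\Nn$, apply (\ref{KS}) to
\[
Y=\sum_{j=1}^n\big(Y_j\otimes\kb{e_0}{e_j}+Y_j^*\otimes\kb{e_j}{e_0}\big).
\]
Now $Z$ is a matrix of numbers, and we put $z_j=Z_{0j}$. Take the expectation of (\ref{KS}) in the vector $\sum_{j\ge1}\psi_j\otimes e_j$, and keep only the $e_0$ component on the right side. This gives
\[
\Big\|\sum_j(\Psi(Y_j)-z_j)\psi_j\Big\|^2\le\frac{1-\kappa}\kappa\,\Big\|(\id-WW^*)\sum_jY_jW\psi_j\Big\|^2 .
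\]
So there is an operator $T:\Kk\to\Hh_1$ with $\|T\|^2\le(1-\kappa)/\kappa$, $TW=0$ and $TY_jW=\Psi(Y_j)-z_j$. Then $U=W-T^*$ satisfies
\[
U^*W=\id,\qquad\|U\|^2=\|\id+TT^*\|\le1/\kappa,\qquad U^*Y_jW\in\C\,\id\quad(1\le j\le n).
\]

These conditions define a nonempty set that is compact in the weak operator topology. By the finite intersection property, one $U$ satisfies them for all elements of $\Nn$. Thus $U^*YW=\varphi(Y)\id$, where $\varphi$ is a normal functional with $\varphi(\id)=1$, and hence $\|\varphi\|\ge1$. By the polar decomposition of $\varphi$, there is a partial isometry $w\in\Nn$ such that $\omega(Y)=\varphi(wY)/\|\varphi\|$ is a state. The operator $w^*U/\|\varphi\|$ satisfies (\ref{Uom}), and its norm is at most $\|U\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
We regard all of system 2 as a spectator and apply Lemma~\ref{L2}(b) with
\[
\Nn=L^\infty(\Omega),\qquad\Kk=L^2(\Omega;\Hh_1),\qquad(W\psi)^\alpha=\K\psi .
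\]
A normal state on $\Nn$ is a probability density $q$. Condition (\ref{Uom}) says that, for each $\psi\in\Hh_1$,
\[
\KK(U\psi)^\alpha=q(\alpha)\,\psi\qquad\text{for almost every }\alpha .
\]
By the polar decomposition of $\K$, the equation $\KK\chi=\psi$ is solvable if and only if $\langle\psi,(P^\alpha)^{-1}\psi\rangle<\infty$. In that case this number is the squared norm of the smallest solution, which is $\chi=\lim_{\eps\downarrow0}\K(P^\alpha+\eps)^{-1}\psi$. This solution is linear in $\psi$ and measurable in $\alpha$. For given $q$, the least possible value of $\|U\|^2$ is therefore
\[
\sup_{\|\psi\|=1}\int_\Omega d\mu(\alpha)\,q(\alpha)^2\langle\psi,(P^\alpha)^{-1}\psi\rangle ,
\]
and no bounded $U$ exists if this is infinite. Hence $1/\kappa(\Psi)$ is the right side of (\ref{primal}).

Let $t_\gamma(\alpha)=\Tr\gamma(P^\alpha)^{-1}$. For fixed $\gamma$, the Schwarz inequality gives
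\begin{equation}\label{cs}
\inf_q\int_\Omega d\mu\;q^2t_\gamma=\Big(\int_\Omega\frac{d\mu}{t_\gamma}\Big)^{-1},
\end{equation}
with the optimal $q$ proportional to $1/t_\gamma$. The infimum and supremum in (\ref{primal}) can be interchanged; this is checked in Appendix~\ref{app}. So $\kappa(\Psi)$ is the number (\ref{kappa}), which proves (\ref{teq}).

Finally, suppose that (\ref{teq}) holds with some $\kappa'\in(\kappa,1]$ for all states with $\dim\Hh_2<\infty$ and $\Hh_3=\C^2$. Then it holds for these states with any $\kappa''\in(\kappa,\kappa')$. The implication (ii)$\Rightarrow$(i) of Theorem~\ref{T3} makes $\kappa''$ admissible, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}(b)]
Here $\Kk=\bigoplus_\alpha\Hh_{12}$ and $(W\psi)^\alpha=\K\psi$. Given $q_\alpha$ as in (\ref{kappa0}), put
\[
(U\psi)^\alpha=q_\alpha\big((k^{\alpha*})^{-1}\otimes L^\alpha\big)\psi\qquad(\alpha\in\Omega_0),
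\]
and $(U\psi)^\alpha=0$ otherwise. Then $U^*YW=\id_1\otimes\sum_{\Omega_0}q_\alpha L^{\alpha*}Y^\alpha L^\alpha$, and $U^*U$ is the operator in (\ref{kappa0}). Lemma~\ref{L2}(a) gives $\kappa(\Psi)\ge\kappa_0$.

For the upper bound let $\kappa\in(0,1)$ be admissible, and let $d=\dim\Hh_1$. We pass to complementary channels. Take any state on a finite dimensional space $\Hh_{12}\otimes\Rr'\otimes\Hh_3$ and purify it by a spectator $\Rr$. Apply the isometry $\psi\mapsto\sum_\alpha|\alpha\rangle_X|\alpha\rangle_{X'}\K\psi$. Complementary parts of a pure state have equal entropies, so
\[
S_{3|X2\Rr}=-S_{3|X'1\Rr'}
\]
after the isometry, and $S_{3|12\Rr}=-S_{3|\Rr'}$ and $S_{3|2\Rr}=-S_{3|1\Rr'}$ before it. Admissibility therefore says that $I_{\Psi'}\le I_{\Phi'}$ for the channels
\[
\Phi'(Z)=\sum_\alpha\KK(Z^\alpha\otimes\id_2)\K,\qquad
\Psi'(Y\oplus y)=\kappa\,Y\otimes\id_2+(1-\kappa)\,y\,\id_{12},
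\]
where $Z^\alpha,Y\in\Bb(\Hh_1)$ and $y\in\C$.

Let $\xi\in\Hh_1\otimes\C^d$ be a maximally entangled unit vector, and apply (iv) of Theorem~\ref{T3} to $\kb\xi\xi\oplus0$. We obtain self-adjoint operators $Z^\alpha$ on $\Hh_1\otimes\C^d$ with
\begin{equation}\label{two}
\sum_\alpha\KK Z^\alpha\K=\kappa\,\kb\xi\xi\otimes\id_2,\qquad
\sum_\alpha\KK(Z^\alpha)^2\K\le\kappa\,\kb\xi\xi\otimes\id_2 .
\end{equation}
Fix $\alpha$ and write $\K=\sum_jk_j\otimes L_j$ with linearly independent $L_j$. By the second relation, $Z^\alpha\K$ vanishes on $\xi^\perp\otimes\Hh_2$. Hence each $Z^\alpha k_j$ vanishes on $\xi^\perp$, that is, each $k_j^*Z^\alpha$ has its range in $\C\xi$.

If $Z^\alpha\K\ne0$, there is a vector $\zeta$ in the range of $Z^\alpha$ with $k_j^*\zeta=c_j\xi$ and not all $c_j$ zero. Regard vectors in $\Hh_1\otimes\C^d$ as $d\times d$ matrices. Then $\xi$ is invertible, so $\zeta$ is invertible and $k_j^*=c_j\xi\zeta^{-1}$ for all $j$. Thus $\alpha\in\Omega_0$, and only $\Omega_0$ contributes to (\ref{two}).

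For $\alpha\in\Omega_0$, the range condition shows that $k^{\alpha*}Z^\alpha k^\alpha=\kappa\,q_\alpha\kb\xi\xi$ with $q_\alpha$ real. Now (\ref{two}) becomes
\[
\sum_{\Omega_0}q_\alpha L^{\alpha*}L^\alpha=\id_2,\qquad
\sum_{\Omega_0}q_\alpha^2\,\frac{\Tr(k^{\alpha*}k^\alpha)^{-1}}d\,L^{\alpha*}L^\alpha\le\frac{\id_2}\kappa .
\]
A positive matrix is bounded by its trace, so $1/\kappa_0\le d/\kappa$.
\end{proof}

\section{Corollaries and Applications}

In this section all Hilbert spaces are finite dimensional and all sums are finite.

\subsection{Classical Entropies}

For a partition of unity $P^\alpha$ on $\Hh_1$, Lieb and Seiringer define
\[
S^{\rm cl,Q}[\rho_{12}]=-\sum_\alpha\Tr_2\,(\Tr_1P^\alpha\rho_{12})\ln(\Tr_1P^\alpha\rho_{12})
\]
and prove that $S^{\rm cl,Q}-S$ is convex \cite[Cor.~3]{LS}. Their statement has the following sharp form.

\begin{cor}[Optimal Convexity]\label{C1}
Let $t\in[0,1]$. The map
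\[
\rho_{12}\mapsto S^{\rm cl,Q}[\rho_{12}]-(1-t)\,S[\rho_{12}]-t\,S[\rho_2]
\]
is convex for every $\Hh_2$ if and only if $t$ is at most the constant $\kappa$ in (\ref{kappa}).
\end{cor}

\begin{proof}
For $\rho_{123}=\lambda A\otimes\kb00+(1-\lambda)B\otimes\kb11$, inequality (\ref{adm}) with the constant $t$ is the convexity inequality at $\lambda A+(1-\lambda)B$. By Theorem~\ref{T3}, these states decide whether $t$ is admissible.
\end{proof}

For $\Hh_2=\C$ this improves the Holevo bound for the measurement $P^\alpha$ by the factor $1-\kappa$.

\subsection{Contraction of the Conditional Mutual Information}

Let $\Lambda$ be a completely positive, trace preserving map from matrices on $\Hh_1$ to matrices on a space $\Hh_0$. Let $C=\sum_{ij}\kb ij\otimes\Lambda(\kb ij)$ be its Choi matrix, and let $C^{-1}$ be the inverse on the range of $C$. Let $\Ss$ be the largest subspace of $\Hh_0$ such that $\Hh_1\otimes\Ss$ lies in that range. Write $\kappa(\Lambda)$ for the constant of the adjoint channel, with all of system 2 a spectator. Then $1-\kappa(\Lambda)$ is the least $\eta\ge0$ such that
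\[
I_{0:3|2}\le\eta\,I_{1:3|2}
\]
for all $\Hh_2$, $\Hh_3$ and $\rho_{123}$, the left side being computed after $\Lambda$ has acted.

\begin{cor}[The Conditional Contraction Coefficient]\label{C2}
If $\Ss=\{0\}$, then $\kappa(\Lambda)=0$. Otherwise
\begin{equation}\label{choi}
\frac1{\kappa(\Lambda)}=\min_\omega\big\|\Tr_0\,(\id\otimes\omega)\,C^{-1}(\id\otimes\omega)\big\|,
\end{equation}
where $\omega$ runs over the density matrices supported in $\Ss$. Moreover,
\[
\kappa(\Lambda_1\otimes\Lambda_2)=\kappa(\Lambda_1)\,\kappa(\Lambda_2).
\]
\end{cor}

\begin{proof}
Take $\Kk=\Hh_0\otimes{\cal E}$ in Lemma~\ref{L2}(b). Regard $\sum_i|i\rangle\otimes W|i\rangle$ as an operator $\hat W$ from the dual of $\cal E$ to $\Hh_1\otimes\Hh_0$, and define $\hat U$ in the same way. Then $C=\hat W\hat W^*$, and $\Tr_0\hat U\hat U^*$ is the transpose of $U^*U$. Condition (\ref{Uom}) reads $\hat W\hat U^*=\id\otimes\omega$. It is solvable if and only if $\omega$ is supported in $\Ss$, and then the smallest value of $\hat U\hat U^*$ is $(\id\otimes\omega)C^{-1}(\id\otimes\omega)$. This proves the first two claims.

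For a density matrix $\gamma$ on $\Hh_1$, let $T_\gamma$ be the compression of $\Tr_1(\gamma\otimes\id)C^{-1}$ to $\Ss$. It is positive definite. The norm in (\ref{choi}) is $\max_\gamma\Tr\omega T_\gamma\omega$, and $\min_\omega\Tr\omega T_\gamma\omega=1/\Tr T_\gamma^{-1}$ by the Schwarz inequality. The minimax theorem gives
\begin{equation}\label{dual}
\kappa(\Lambda)=\min_\gamma\Tr T_\gamma^{-1}.
\end{equation}
The space $\Ss$ is the kernel of $\Tr_1\Pi$, where $\Pi$ projects onto $\ker C$. For $\Lambda_1\otimes\Lambda_2$ it is therefore $\Ss_1\otimes\Ss_2$. Product states $\omega$ in (\ref{choi}) and product states $\gamma$ in (\ref{dual}) now give the two inequalities that make up the last claim.
\end{proof}

\noindent{\bf Remarks.}
\begin{enumerate}
\item By a Schur complement, (\ref{choi}) is a semidefinite program. The logarithm of the norm in it is the geometric R\'enyi divergence of order 2 between the constant channel with output $\omega$ and $\Lambda$; see \cite{FF}.

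\item The Doeblin bound \cite{CKB,HGNW} is $\kappa(\Lambda)\ge\max\{a:\ C\ge a\,\id\otimes\omega$ for some density matrix $\omega\}$. Both sides are positive exactly when $\Ss\ne\{0\}$.

\item Chen, Kato and Brand\~ao \cite{CKB} proposed that some $\eta<1$ should work whenever the correctable algebra of $\Lambda$ is trivial. (This algebra is the commutant of the products $E_a^*E_b$ of Kraus operators.) The right condition is $\Ss\ne\{0\}$. The qubit measurement whose six elements are the Pauli eigenprojections divided by 3 has trivial correctable algebra, but $\kappa=0$.
\end{enumerate}

\begin{cor}[The Reverse Inequality]\label{C3}
Let $\Lambda^c$ be a complementary channel of $\Lambda$. The largest $\lambda\in[0,1]$ such that $I_{0:3|2}\ge\lambda\,I_{1:3|2}$ for all states is $\kappa(\Lambda^c)$. It is zero if $\Lambda$ is a measurement and $\dim\Hh_1\ge2$.
\end{cor}

\begin{proof}
Purify $\rho_{123}$ by a system 4, and let $E$ be the output of $\Lambda^c$. The chain rule and purity give
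\[
I_{1:3|4}=I_{1:3|2}=I_{0:3|2}+I_{E:3|4}.
\]
Every state of the systems 1, 3, 4 arises in this way, so the first claim follows. For a measurement, $\Lambda^c(\rho)=\bigoplus_\alpha\K\rho\KK$. Each block of its Choi matrix has rank at most one, and hence $\Ss=\{0\}$.
\end{proof}

\subsection{Examples}\label{examples}

Consider the noisy measurement of an orthonormal basis of $\C^d$, $d\ge2$,
\[
P^\alpha=\lambda\kb\alpha\alpha+(1-\lambda)\,\id/d,\qquad0<\lambda<1 .
\]
The choice $\gamma=\id/d$ in (\ref{kappa}) and the choice $q=1/d$ in (\ref{primal}) give the same value, namely $\kappa=d^2/\Tr(P^\alpha)^{-1}$. Hence
\begin{equation}\label{ex}
1-\kappa=\frac{(d-1)\lambda^2}{1+(d-2)\lambda}.
\end{equation}
The Doeblin bound gives only $1-\kappa\le\lambda$. For a qubit, (\ref{teq}) becomes
\[
\lambda^2S_{3|12}+(1-\lambda^2)\,S_{3|2}\le\bar S .
\]

For the depolarizing channel $\Lambda(\rho)=\lambda\rho+(1-\lambda)\id/d$, the choices $\omega=\id/d$ in (\ref{choi}) and $\gamma=\id/d$ in (\ref{dual}) again agree. They give $\kappa=d^3/\Tr C^{-1}$, which is (\ref{ex}) with $d$ replaced by $d^2$.

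At the other extreme, $\kappa=0$ whenever the $P^\alpha$ have rank one and $\dim\Hh_1\ge2$. This follows by taking $\gamma$ with trivial kernel in (\ref{kappa}), and it remains true in infinite dimensions and for integrals. For coherent states, which underlie the applications to the Wehrl entropy in \cite{LS}, the original inequality is therefore already the best one of the form (\ref{main}).

\appendix
\section{Details for General Measure Spaces}\label{app}

We discard the set on which $\K=0$. If $\gamma_0$ is a density matrix with trivial kernel on the space where the $\K$ act, then $p(\alpha)=\Tr\gamma_0\KK\K$ is a strictly positive probability density. In particular $\mu$ is $\sigma$-finite.

\medskip\noindent{\it The identity $I_\Psi=S[\rho_3]-\bar S$.}
The outputs of $\rho_{123}$ and $\rho_{12}\otimes\rho_3$ under (\ref{instr}) have the densities $n^\alpha\rho^\alpha_{23}$ and $n^\alpha\rho_2^\alpha\otimes\rho_3$. Hence
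\[
I_\Psi=\int_\Omega d\mu(\alpha)\,n^\alpha\,D(\rho^\alpha_{23}\|\rho^\alpha_2\otimes\rho_3).
\]
Since $\int d\mu\,n^\alpha\rho_3^\alpha=\rho_3$, the function $-n^\alpha\Tr\rho_3^\alpha\ln\rho_3$ has the finite integral $S[\rho_3]$. It dominates $n^\alpha S[\rho_3^\alpha]$, which in turn dominates the modulus of the integrand of $\bar S$. For almost every $\alpha$ with $n^\alpha>0$,
\begin{align*}
D(\rho^\alpha_{23}\|\rho^\alpha_2\otimes\rho_3)
&=D(\rho^\alpha_{23}\|\rho^\alpha_2\otimes\rho^\alpha_3)+D(\rho^\alpha_3\|\rho_3)\\
&=-\big(S[\rho^\alpha_{23}]-S[\rho^\alpha_2]\big)-\Tr\rho_3^\alpha\ln\rho_3 ,
\end{align*}
where the conditional entropy is understood as in the introduction. Integration gives the identity.

\medskip\noindent{\it The interchange in (\ref{primal}).}
Let $f_\gamma(q)=\int d\mu\,q^2t_\gamma\in[0,\infty]$. This is convex in the probability density $q$ and affine in $\gamma$. The inequality $\inf_q\sup_\gamma f\ge\sup_\gamma\inf_q f$ is trivial. For the converse, let $\sup_\gamma\inf_qf_\gamma(q)<a<\infty$. We must show that the sets $\{q:f_\gamma(q)\le a\}$ have a common point.

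Since $t_{\gamma_0}\ge1/p$, the set belonging to $\gamma_0$ is bounded in $L^2(d\mu/p)$. The part of each set that lies in this Hilbert space is convex. It is also closed, by Fatou's lemma and because $q\mapsto\int q\,d\mu$ is continuous there. By weak compactness it suffices to treat finitely many density matrices $\gamma_0,\dots,\gamma_n$.

Let $X$ be the convex set of those $q$ for which all the $f_{\gamma_i}(q)$ are finite. It is nonempty, as one sees by considering the average of the $\gamma_i$. Suppose that no $q$ has $f_{\gamma_i}(q)\le a$ for all $i$. Separation in $\R^{n+1}$ then gives a probability vector $(\lambda_i)$ with $\sum_i\lambda_if_{\gamma_i}\ge a$ on $X$. For $0<\eps<1$ put
\[
\gamma=\sum_i\Big((1-\eps)\lambda_i+\frac\eps{n+1}\Big)\gamma_i .
\]
Then $f_\gamma\ge(1-\eps)a$ on $X$, and $f_\gamma=\infty$ outside $X$. For small $\eps$ this contradicts the choice of $a$.

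\begin{thebibliography}{99}

\bibitem{CKB} C.-F. Chen, K. Kato, F.G.S.L. Brand\~ao, {\it Matrix product density operators: when do they have a local parent Hamiltonian?}, arXiv:2010.14682.

\bibitem{FF} K. Fang, H. Fawzi, {\it Geometric R\'enyi divergence and its applications in quantum channel capacities}, Commun. Math. Phys. {\bf 384}, 1615 (2021).

\bibitem{FR} O. Fawzi, R. Renner, {\it Quantum conditional mutual information and approximate Markov chains}, Commun. Math. Phys. {\bf 340}, 575 (2015).

\bibitem{Hir} C. Hirche, {\it Quantum estimation, channel orders, and private capacity}, arXiv:2610.03706.

\bibitem{HGNW} C. Hirche, I. George, T. Nuradha, M.M. Wilde, {\it Conditional contraction coefficients and their applications to quantum networks}, arXiv:2608.27171.

\bibitem{HRF} C. Hirche, C. Rouz\'e, D. Stilck Fran\c ca, {\it On contraction coefficients, partial orders and approximation of capacities for quantum channels}, Quantum {\bf 6}, 862 (2022).

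\bibitem{JRSWW} M. Junge, R. Renner, D. Sutter, M.M. Wilde, A. Winter, {\it Universal recovery maps and approximate sufficiency of quantum relative entropy}, Ann. Henri Poincar\'e {\bf 19}, 2955 (2018).

\bibitem{Kos} H. Kosaki, {\it Relative entropy of states: a variational expression}, J. Operator Theory {\bf 16}, 335 (1986).

\bibitem{Kraus} F. Kraus, {\it \"Uber konvexe Matrixfunktionen}, Math. Z. {\bf 41}, 18 (1936).

\bibitem{LR} E.H. Lieb, M.B. Ruskai, {\it Proof of the strong subadditivity of quantum-mechanical entropy}, J. Math. Phys. {\bf 14}, 1938 (1973).

\bibitem{LS} E.H. Lieb, R. Seiringer, {\it A stronger subadditivity of entropy}, arXiv:math-ph/0412009; Phys. Rev. A {\bf 71}, 062329 (2005).

\bibitem{MP} A. Makur, Y. Polyanskiy, {\it Comparison of channels: criteria for domination by a symmetric channel}, IEEE Trans. Inf. Theory {\bf 64}, 5704 (2018).

\bibitem{OP} M. Ohya, D. Petz, {\it Quantum Entropy and Its Use}, Springer (1993).

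\bibitem{Rus} M.B. Ruskai, {\it Comment on ``Stronger subadditivity of entropy'' by Lieb and Seiringer}, arXiv:math-ph/0603022.

\bibitem{ZW} C. Zhu, X. Wang, {\it Quantum incapacity from observable shadows}, arXiv:2607.24693.

\end{thebibliography}

\end{document}
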